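# Every module over a tame algebra is a summand of an Auslander generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional algebra over any field, and suppose that $A$ is tame over the algebraic closure. We prove that every $A$-module is a direct summand of a generator-cogenerator whose endomorphism algebra has global dimension at most three. Over a perfect field this property characterises tameness: for a wild algebra, no finite bound can replace three. As an application, the finitistic dimension conjecture holds for the endomorphism algebra of every module over a tame algebra.

## 1. Introduction

Throughout, $k$ is a field and $A$ is a finite-dimensional $k$-algebra. Modules are finite-dimensional left modules, $D=\operatorname{Hom}_k(-,k)$, and $\dim$ means $\dim_k$. Following Iyama [Iy2], put

$$r_A(X)=\inf_Y\ \operatorname{gl.dim}\operatorname{End}_A(X\oplus Y),\qquad |r_A|=\sup_X r_A(X).$$

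The representation dimension is $\operatorname{rep.dim}A=r_A(A\oplus DA)$, so $\operatorname{rep.dim}A\le |r_A|$. A generator-cogenerator attaining $\operatorname{rep.dim}A$ is an *Auslander generator*. Auslander [Au] proved that $\operatorname{rep.dim}A\le2$ if and only if $A$ is representation-finite.

For $k$ algebraically closed we use the usual definitions.

- $A$ is *tame* if, for each $d$, there are finitely many $A$-$k[t]$-bimodules, free of rank $d$ over $k[t]$, such that every indecomposable module of dimension $d$ is isomorphic to a fibre of one of them. Constant families are allowed, so finite type is included.
- $A$ is *wild* if there is an $A$-$k\langle x,y\rangle$-bimodule, free of finite rank over $k\langle x,y\rangle$, whose tensor functor on finite-dimensional modules preserves indecomposability and reflects isomorphism classes.

By Drozd's theorem [Dr, CB], exactly one of these holds. Over an arbitrary field, we call $A$ *geometrically tame* if $\bar A=A\otimes_k\bar k$ is tame.

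### Previous results

Assem, Skowroński and Trepode proved that $\operatorname{rep.dim}A=3$ for selfinjective algebras of Euclidean type over an algebraically closed field [AST1]. They later treated wild tilted type [AST2]. Special biserial algebras have representation dimension at most three by [EHIS].

The best result for tame algebras is the recent theorem of Chen, Chen, Wen and Xia [CCWX, Theorem 1.3]: every tame algebra over an algebraically closed field has $\operatorname{rep.dim}A\le3$. This bounds $r_A$ at the module $A\oplus DA$.

For the whole function $r_A$, Iyama proved that $|r_A|=3$ for tame hereditary and tame concealed algebras [Iy2, 4.3]. Using Rouquier's theorem [Ro], he showed that $|r_A|$ determines the representation type of a hereditary algebra, and he obtained unboundedness under the hypothesis of controlled wildness [Iy2, §4.6].

### New results

**Theorem A.** *Let $A$ be a geometrically tame algebra over any field. Every $A$-module $X$ is a direct summand of a generator-cogenerator $M$ with $\operatorname{gl.dim}\operatorname{End}_A(M)\le3$.*

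**Theorem B.** *Let $k$ be perfect and let $\bar A$ be wild. For every $n$ there is an $A$-module $X$ such that $\operatorname{gl.dim}\operatorname{End}_A(X\oplus Y)>n$ for all $A$-modules $Y$.*

Theorem A strengthens the theorem of [CCWX] in two ways: an arbitrary summand can be prescribed, and the field is arbitrary. Its proof does not use that theorem. It applies in particular to the algebras of [AST1], which are tame and representation-infinite.

The inequality $\operatorname{rep.dim}A\le3$ also holds for many wild algebras. By Theorem B, the stronger conclusion of Theorem A characterises tameness.

**Corollary 1.** *Over a perfect field, $|r_A|\le2$ if $A$ is representation-finite, $|r_A|=3$ if $A$ is representation-infinite and geometrically tame, and $|r_A|=\infty$ in all other cases. In particular, over an algebraically closed field,*

$$A\text{ is tame}\iff |r_A|\le3\iff |r_A|<\infty .$$

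*Proof.* If $A$ is representation-finite, every module is a summand of an additive generator of $\operatorname{mod}A$. The endomorphism algebra of such a generator has global dimension at most two [Au]. If $A$ is representation-infinite, then $|r_A|\ge\operatorname{rep.dim}A\ge3$. Now apply Drozd's theorem and Theorems A and B. ∎

**Corollary 2.** *If $A$ is geometrically tame and $X$ is any $A$-module, then $\operatorname{End}_A(X)$ has finite little finitistic dimension on both sides.*

*Proof.* By Theorem A, $\operatorname{End}_A(X)\cong e\Gamma e$ for an idempotent $e$ in an algebra $\Gamma$ of global dimension at most three. Igusa and Todorov [IT] proved that every algebra of this form has finite little finitistic dimension. The same applies to the opposite algebra. ∎

The algebra $\operatorname{End}_A(X)$ in Corollary 2 need not be tame.

### Method and credit

Tameness enters only through Theorem 3.2. It bounds the defect of a short exact sequence on indecomposable modules, independently of their dimension. In Section 4 we use this bound to adjoin one indecomposable at a time to a module that has approximation resolutions of length one.

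The plan of turning a bound on extensions into finiteness of an auxiliary category comes from [CCWX], where the category consists of the quotients of sums of copies of $\operatorname{rad}A$. A linear rank bound related to our Lemma 3.1 appears in [CCWX, §2]. The parameter count behind that lemma is classical; see [dlP].

Lemma 4.1 combines the Harada–Sai proof of the first Brauer–Thrall conjecture with a relative version, in the sense of [AS], of the argument for torsionless-finite algebras [Ri]. The submodule $\operatorname{rad}(\operatorname{End}X)X$ used in our induction is taken from [Iy1]. The use of exterior algebras in the wild case follows [Iy2].

## 2. Notation and standard facts

Maps are composed from right to left. Pushouts and pullbacks of extension classes are also written as compositions. We write $\tau^{-1}=\operatorname{Tr}D$.

A *right $N$-approximation* of $Y$ is a map $N_0\to Y$, with $N_0\in\operatorname{add}N$, through which every map $N\to Y$ factors. It need not be surjective. Left approximations are defined dually. Both exist and can be chosen minimal.

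The *defects* of a short exact sequence $\eta\colon0\to B\to C\to Q\to0$ are

$$\eta_*(K)=\operatorname{Coker}\big(\operatorname{Hom}(C,K)\to\operatorname{Hom}(B,K)\big),$$

$$\eta^*(K)=\operatorname{Coker}\big(\operatorname{Hom}(K,C)\to\operatorname{Hom}(K,Q)\big).$$

We use the existence of left almost split maps [ARS, Chapter V] and the following results.

**(F1) Defect formula** [ARS, IV.4]. For every module $N$, we have $\dim\eta_*(N)=\dim\eta^*(\tau^{-1}N)$.

**(F2) Auslander's criterion** [Au; EHIS, §2]. Let $M$ be a generator-cogenerator and let $r\ge0$. Then $\operatorname{gl.dim}\operatorname{End}(M)\le r+2$ if and only if every module $Y$ admits an exact sequence

$$0\to M_r\to\dots\to M_0\to Y\to0,\qquad M_i\in\operatorname{add}M,$$

which stays exact under $\operatorname{Hom}(M,-)$.

**(F3) Harada–Sai lemma** [ARS, VI.1]. A composite of $2^b-1$ non-isomorphisms between indecomposables of dimension at most $b$ is zero.

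**(F4) Rouquier's theorem** [Ro]. The stable module category of the exterior algebra $\Lambda$ on $n$ generators has dimension $n-1$ as a triangulated category.

Since short exact sequences give triangles in the stable category, (F4) has the following consequence. Fix a $\Lambda$-module $U$ and an integer $r\ge0$. Suppose that every $\Lambda$-module is a direct summand of a module $V$ admitting an exact sequence $0\to U_r\to\dots\to U_0\to V\to0$ with $U_i\in\operatorname{add}U$. Then $r\ge n-1$.

## 3. A uniform bound on defects

**Lemma 3.1.** *Let $k$ be algebraically closed and let $A$ be tame. Let $\mathcal P\subseteq\operatorname{Ext}^1(W,U)$ be a linear subspace. There is a class $\xi\in\mathcal P$, represented by*

$$0\to U\xrightarrow{j}E\xrightarrow{p}W\to0,$$

*such that the linear map $\kappa\colon\mathcal P\to\operatorname{Ext}^1(E,E)$, $\psi\mapsto j\psi p$, has rank at most $\dim E$.*

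*Proof.* Put $d=\dim U+\dim W$. Let $\operatorname{Rep}_d\subseteq\operatorname{Hom}_k(A,M_d(k))$ be the variety of $A$-module structures on $k^d$.

Recall that $\operatorname{Ext}^1(W,U)$ is the space of derivations $A\to\operatorname{Hom}_k(W,U)$ modulo inner derivations. Choose representing derivations $z_\psi$ that depend linearly on $\psi\in\mathcal P$. Writing $\rho_U,\rho_W$ for the actions on $U,W$, define

$$\rho(\psi)=\begin{pmatrix}\rho_U&z_\psi\\0&\rho_W\end{pmatrix},\qquad
\mu\colon GL_d\times\mathcal P\to\operatorname{Rep}_d,\quad (g,\psi)\mapsto g\rho(\psi)g^{-1}.$$

The image $Z$ of $\mu$ is irreducible and constructible. Choose $\xi$ such that the orbit of $\rho(\xi)$ has the largest possible dimension $o$, and let $E$ be the corresponding module. Then $o=d^2-\dim\operatorname{End}(E)$. This is also the dimension of the space of inner derivations $A\to\operatorname{End}_k(E)$.

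We first show that $\dim Z\le o+d$. Taking direct sums of the families in the definition of tameness gives finitely many morphisms $f\colon\mathbb A^s\to\operatorname{Rep}_d$, each with $s\le d$, whose images together meet every orbit. For each $f$, consider the constructible set

$$\{(x,y)\in\mathbb A^s\times Z:\ y\in GL_d\cdot f(x)\}.$$

Its nonempty fibres over $\mathbb A^s$ are orbits contained in $Z$, so it has dimension at most $s+o$. The second projections of these sets cover $Z$. This proves the bound.

The differential of $\mu$ at $(1,\xi)$ is

$$(\gamma,\psi)\longmapsto[\gamma,\rho(\xi)]+\begin{pmatrix}0&z_\psi\\0&0\end{pmatrix}.$$

The first term runs through all inner derivations, and the second represents $j\psi p$. Hence this differential has rank $o+\operatorname{rank}\kappa$.

The differential of $\mu$ has rank at most $\dim Z$ on the dense open set mapping to the smooth locus of $\overline Z$. The source of $\mu$ is smooth and irreducible, and rank is lower semicontinuous, so the same bound holds at every point. Thus $o+\operatorname{rank}\kappa\le\dim Z\le o+d$. ∎

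**Theorem 3.2.** *Let $A$ be geometrically tame. Let $\eta\colon0\to B\xrightarrow{\iota}C\to Q\to0$ be exact, and put*

$$c=\dim\operatorname{End}(B)+\dim\operatorname{Ext}^1(C,B).$$

*Every indecomposable module $K$ with $\eta_*(K)=0$ satisfies $\dim\eta^*(K)\le4c$.*

*Proof.* Identify $\eta^*(K)$ with

$$V=\operatorname{Ker}\big(\operatorname{Ext}^1(K,B)\to\operatorname{Ext}^1(K,C)\big).$$

This is a right module over the local algebra $R=\operatorname{End}(K)$. We may assume $V\ne0$. Put $J=\operatorname{rad}R$ and $e=\dim R/J$, and choose a composition series of $R$-modules

$$0=V_0\subset V_1\subset\dots\subset V_\ell=V.$$

Each factor has dimension $e$, so $\dim V=e\ell$.

Extend all these objects to $\bar k$, keeping the same notation and now taking dimensions over $\bar k$. Hom and Ext commute with this extension. The module $K$ may become decomposable, but the following facts remain true, and they are all we use:

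- $\eta_*(K)=0$, and $V$ and $c$ are given by the same formulas;
- $J$ is an ideal of codimension $e$ in $R$;
- the $V_i$ are $R$-submodules with $V_iJ\subseteq V_{i-1}$ and $\dim V_i/V_{i-1}=e$.

*Step 1: a space of extensions.* Fix $t\ge1$ and put

$$m=\ell t,\qquad s=2t,\qquad n=\ell s.$$

View $\operatorname{Ext}^1(K^m,B^n)$ as the space of $n\times m$ matrices with entries in $\operatorname{Ext}^1(K,B)$. Divide the rows into $\ell$ blocks of $s$ rows each. Let $\mathcal P$ consist of the matrices whose $i$-th block has entries in $V_i$ for every $i$. Reducing the $i$-th block modulo $V_{i-1}$ gives a linear surjection

$$\operatorname{gr}\colon\mathcal P\to\bigoplus_{i=1}^{\ell}(V_i/V_{i-1})^{s\times m}.$$

Its target has dimension $emn$.

Apply Lemma 3.1 to $\mathcal P$. We obtain a class $\xi\in\mathcal P$, a representing sequence

$$0\to B^n\xrightarrow{j}E\xrightarrow{p}K^m\to0,$$

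and a map $\kappa$ with $\operatorname{rank}\kappa\le\dim E$. Write $\iota_n\colon B^n\to C^n$ for the direct sum of $n$ copies of $\iota$. The entries of $\xi$ lie in $V$, so $\iota_n\xi=0$. Hence there is $q\colon E\to C^n$ with $qj=\iota_n$.

*Step 2: the kernel of $\kappa$.* Define

$$H=\{\theta\in\operatorname{Ext}^1(K^m,B):\ \theta p\in\operatorname{Ext}^1(C^n,B)\,q\}.$$

The kernel of $\theta\mapsto\theta p$ is a quotient of $\operatorname{Hom}(B^n,B)$. Therefore $\dim H\le cn$.

Let $\psi\in\operatorname{Ker}\kappa$, so that $j\psi p=0$. The exact sequence

$$\operatorname{Hom}(E,K^m)\to\operatorname{Ext}^1(E,B^n)\to\operatorname{Ext}^1(E,E)$$

gives $g\colon E\to K^m$ with $\psi p=\xi g$. Since $\eta_*(K)=0$, we can write $gj=g'\iota_n$ with $g'\colon C^n\to K^m$. Then $(g-g'q)j=0$, so $g-g'q=ap$ for some $a\in\operatorname{End}(K^m)=M_m(R)$. It follows that

$$(\psi-\xi a)p=(\xi g')q.$$

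Thus every row of $h=\psi-\xi a$ lies in $H$. Moreover $\xi a\in\mathcal P$, because the $V_i$ are $R$-submodules. So $h\in\mathcal P$, and the rows of its $i$-th block lie in $H\cap V_i^m$.

*Step 3: counting.* We have $\operatorname{gr}\psi=\operatorname{gr}(\xi a)+\operatorname{gr}h$. The linear map $a\mapsto\operatorname{gr}(\xi a)$ vanishes on $M_m(J)$, so its image has dimension at most $em^2$.

Let $H_i$ be the image of $H\cap V_i^m$ in $(V_i/V_{i-1})^m$. Then $\sum_i\dim H_i\le\dim H\le cn$. The element $\operatorname{gr}h$ lies in $\bigoplus_iH_i^s$, which has dimension at most $scn$. Hence

$$\dim\operatorname{gr}(\operatorname{Ker}\kappa)\le em^2+scn.$$

Since $\mathcal P/\operatorname{Ker}\kappa$ maps onto $\operatorname{gr}(\mathcal P)/\operatorname{gr}(\operatorname{Ker}\kappa)$, we get

$$\operatorname{rank}\kappa\ge emn-em^2-scn=\ell(e\ell-4c)\,t^2.$$

On the other hand,

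$$\operatorname{rank}\kappa\le\dim E=\ell(\dim K+2\dim B)\,t.$$

Both inequalities hold for every $t\ge1$. Therefore $e\ell\le4c$. ∎

## 4. Proof of Theorem A

Call a module $N$ *good* if the kernel of every right $N$-approximation belongs to $\operatorname{add}N$. We do not require $N$ to be a generator. In particular, the zero module is good. By (F2), a good generator-cogenerator has an endomorphism algebra of global dimension at most three.

The first two lemmas of this section hold for every finite-dimensional algebra.

### Producing good modules

Let $L$ be a module. Call a submodule $K\subseteq W$ *$L$-pure* if every map $L\to W/K$ lifts to $W$. Direct summands are $L$-pure, and direct sums of $L$-pure inclusions are $L$-pure.

Purity is also transitive. Suppose that $K\subseteq W$ and $W\subseteq W'$ are $L$-pure, and take a map $L\to W'/K$. Lift its composite with $W'/K\to W'/W$ to $W'$. After subtracting this lift, we are left with a map into $W/K$, which lifts to $W$.

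Let $\mathcal K(L)$ be the class of modules isomorphic to $L$-pure submodules of modules in $\operatorname{add}L$. It contains $L$, and it is closed under finite direct sums, direct summands and $L$-pure submodules.

**Lemma 4.1.** *If the indecomposables in $\mathcal K(L)$ have bounded dimension, then $\mathcal K(L)=\operatorname{add}N'$ for a good module $N'$.*

*Proof.* We first construct, for every module $W$, a map $W\to W^+$ with $W^+\in\mathcal K(L)$ through which every map from $W$ to a module in $\mathcal K(L)$ factors.

Choose a left $L$-approximation $u\colon W\to L^0$, with cokernel $v\colon L^0\to Y$. Choose a right $L$-approximation $w\colon L_1\to Y$. Then

$$W^+=\operatorname{Ker}\big((v,w)\colon L^0\oplus L_1\to Y\big)$$

belongs to $\mathcal K(L)$, and $(u,0)$ maps $W$ into $W^+$.

Let $f\colon W\to K$, where $K$ is $L$-pure in $L'\in\operatorname{add}L$. There is $a\colon L^0\to L'$ with $au=f$. It induces $\bar a\colon Y\to L'/K$. By purity, $\bar aw$ lifts to a map $b\colon L_1\to L'$. Then $(a,b)$ sends $W^+$ into $K$ and gives the required factorisation of $f$.

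Next we prove finiteness. For each indecomposable $Z$, choose a left almost split map $Z\to E_Z$ and compose it with $E_Z\to E_Z^+$. Every non-isomorphism from $Z$ to an indecomposable of $\mathcal K(L)$ factors through this composite. The composite is not a split monomorphism, so its components to the indecomposable summands of $E_Z^+$ are non-isomorphisms.

Let $\mathcal S_0$ be the set of isomorphism classes of indecomposable summands of $A^+$. Let $\mathcal S_{i+1}$ consist of those of the modules $E_Z^+$ with $Z\in\mathcal S_i$. All these sets are finite.

Every indecomposable $K\in\mathcal K(L)$ receives a nonzero map from $A$, and hence from a member of $\mathcal S_0$. If $K\notin\mathcal S_0\cup\dots\cup\mathcal S_{n-1}$, repeated factorisation gives a chain

$$Z_0\to Z_1\to\dots\to Z_n\to K,\qquad Z_i\in\mathcal S_i,$$

with nonzero composite, whose first $n$ maps are non-isomorphisms. By (F3), this bounds $n$ independently of $K$. So $\mathcal K(L)$ has only finitely many indecomposables up to isomorphism. Let $N'$ be their direct sum.

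Finally, let $N'_0\to Y$ be any right $N'$-approximation. Since $L\in\operatorname{add}N'$, its kernel is $L$-pure in $N'_0$. The kernel therefore lies in $\mathcal K(L)=\operatorname{add}N'$, and $N'$ is good. ∎

### Working modulo a good module

Write $[N]$ for the ideal of maps factoring through $\operatorname{add}N$, and put

$$(U,V)_N=\operatorname{Hom}(U,V)/[N](U,V).$$

**Lemma 4.2.** *Let $N$ be good and put $P=A\oplus\tau^{-1}N$.*

1. *If $f\colon K\to Y$ satisfies $fg\in[N]$ for all $g\colon P\to K$, then $f\in[N]$.*
2. *If $K\subseteq W$ is $N$-pure, then $(U,K)_N\to(U,W)_N$ is injective for every module $U$.*
3. *For each integer $a$, the indecomposables $K$ with $\dim(P,K)_N\le a$ have bounded dimension.*

*Proof.* For a module $Y$, take a minimal right $N$-approximation $N_0\to Y$ and denote its image by $tY$. Since $N$ is good, we obtain an exact sequence

$$\varepsilon_Y\colon\ 0\to N_1\to N_0\to tY\to0,\qquad N_0,N_1\in\operatorname{add}N.$$

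A map to $Y$ lies in $[N]$ exactly when it factors through $N_0\to Y$.

(1) The hypothesis for maps $A\to K$ gives $f(K)\subseteq tY$. Pull back $\varepsilon_Y$ along $f$ to obtain

$$\zeta\colon\ 0\to N_1\to E\to K\to0.$$

The hypothesis for maps $\tau^{-1}N\to K$ gives $\zeta^*(\tau^{-1}N)=0$. By (F1), $\zeta_*(N)=0$. Since $N_1\in\operatorname{add}N$, the identity of $N_1$ extends to $E$. So $\zeta$ splits, and $f$ factors through $N_0$.

(2) Let $b\colon N_W\to W$ be a right $N$-approximation. By purity, the composite $N_W\to W/K$ is also a right $N$-approximation. Its kernel $b^{-1}(K)$ therefore lies in $\operatorname{add}N$.

Suppose that $g\colon U\to K$ belongs to $[N]$ when regarded as a map to $W$. Then $g=bg'$ for some $g'\colon U\to N_W$, and $g'$ has image in $b^{-1}(K)$. So $g$ also belongs to $[N]$ as a map to $K$.

(3) We may assume $K\notin\operatorname{add}N$. Let $N_0,N_1$ be the terms of $\varepsilon=\varepsilon_K$. First,

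$$\dim K/tK=\dim(A,K)_N\le a.$$

Next, $\varepsilon^*(\tau^{-1}N)$ embeds in $(\tau^{-1}N,K)_N$. Hence $\dim\varepsilon_*(N)\le a$ by (F1). By minimality, $N_1\to N_0$ is a radical map. So $\varepsilon_*(N)$ maps onto $\operatorname{Hom}(N_1,N)/\operatorname{rad}(N_1,N)$. It follows that $N_1$ has at most $a$ indecomposable summands, counted with multiplicity.

Let $Z$ be an indecomposable summand of $N$, occurring with multiplicity $\nu$ in $N_0$. After applying an element of $GL_\nu(k)$, at most $\dim\operatorname{Hom}(N_1,Z)$ of the $\nu$ components $N_1\to Z$ are nonzero. The copies of $Z$ with zero component split off $tK$.

For these copies, consider the components in $\operatorname{Ext}^1(K/tK,Z)$ of the class of $0\to tK\to K\to K/tK\to0$. If they were linearly dependent, another change of basis would make one of them zero. Then $Z$ would split off $K$, which is impossible. Therefore

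$$\nu\le\dim\operatorname{Hom}(N_1,Z)+\dim\operatorname{Ext}^1(K/tK,Z).$$

The right side is bounded in terms of $a$ and $N$. So $\dim N_0$ is bounded, and hence so is $\dim K\le\dim N_0+a$. ∎

### Adjoining an indecomposable

**Proposition 4.3.** *Let $A$ be geometrically tame and let $N$ be good. Let $X$ be an indecomposable module all of whose non-invertible endomorphisms lie in $[N]$. Then there is a good module $N'$ with $N\oplus X\in\operatorname{add}N'$.*

*Proof.* Put $P=A\oplus\tau^{-1}N$ and choose a left $(N\oplus X)$-approximation $u\colon P\to C$. Let $B$ be its image and $Q$ its cokernel, so that

$$\eta\colon\ 0\to B\to C\xrightarrow{\pi}Q\to0$$

is exact. Put $L=N\oplus X\oplus Q$. By Lemma 4.1, it suffices to bound the dimensions of the indecomposables $K\in\mathcal K(L)$ with $K\not\cong X$. Fix such a module $K$ and an $L$-pure inclusion $K\subseteq L'$ with $L'\in\operatorname{add}L$.

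*Step 1: every map from $P$ to a module in $\operatorname{add}L$ factors through $u$.* For the targets $N$ and $X$, this is the definition of $u$. Since $P\to B$ is surjective, it follows that $\eta_*(N)=0$. By (F1), $\eta^*(\tau^{-1}N)=0$. Also $\eta^*(A)=0$. Hence every map $P\to Q$ lifts to a map $P\to C$. The lift factors through $u$, because $C\in\operatorname{add}(N\oplus X)$.

*Step 2: every map $g\colon P\to K$ factors through $u$.* By Step 1, we have $g=hu$ for some $h\colon C\to L'$. The composite $C\to L'/K$ vanishes on $B$, so it induces a map $Q\to L'/K$. By purity, this lifts to $h'\colon Q\to L'$. Then $h-h'\pi$ has image in $K$, and $(h-h'\pi)u=g$.

In particular, $\eta_*(K)=0$. Theorem 3.2 now gives

$$\dim\eta^*(K)\le4c,\tag{$*$}$$

where $c$ depends only on $\eta$.

*Step 3: every map $f\colon K\to X$ lies in $[N]$.* Let $g\colon P\to K$. By Step 2, $g=hu$ with $h\colon C\to K$. Since $K$ is indecomposable and $K\not\cong X$, every composite $X\to K\to X$ is non-invertible, and so lies in $[N]$. As $C\in\operatorname{add}(N\oplus X)$, we get $fh\in[N]$, and hence $fg\in[N]$. Lemma 4.2(1) gives $f\in[N]$.

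*Step 4: the dimension bound.* By Step 3, every map $K\to C$ lies in $[N]$. So $(K,Q)_N$ is a quotient of $\eta^*(K)$. By $(*)$, it is spanned by the classes of maps $f_1,\dots,f_b$ with $b\le4c$.

We claim that

$$(P,K)_N\longrightarrow(P,Q)_N^{\,b},\qquad g\longmapsto(f_1g,\dots,f_bg),$$

is injective. Suppose that all $f_ig$ lie in $[N]$. Together with Step 3, this gives $fg\in[N]$ for every map $f$ from $K$ to a module in $\operatorname{add}L$. In particular, this holds for the inclusion $K\subseteq L'$. That inclusion is $N$-pure, so Lemma 4.2(2) gives $g\in[N]$, as claimed.

Consequently,

$$\dim(P,K)_N\le4c\cdot\dim\operatorname{Hom}(P,Q).$$

The right side is independent of $K$. Lemma 4.2(3) bounds $\dim K$. ∎

### Proof of Theorem A

We prove the following statement by induction on $\dim X$:

> For every indecomposable $X$ and every good module $N$, there is a good module $N'$ with $N\oplus X\in\operatorname{add}N'$.

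Let $X'=\operatorname{rad}(\operatorname{End}X)\,X$ be the sum of the images of the non-invertible endomorphisms of $X$. The radical is nilpotent, so $X'$ is a proper submodule of $X$.

Apply the induction hypothesis successively to the indecomposable summands of $X'$, if there are any. This gives a good module $\widetilde N$ with $N\oplus X'\in\operatorname{add}\widetilde N$. Every non-invertible endomorphism of $X$ factors through $X'$, and so lies in $[\widetilde N]$. Proposition 4.3, applied to $\widetilde N$ and $X$, completes the induction.

Now let $X$ be arbitrary. Start with the good module $0$ and adjoin the indecomposable summands of $A\oplus DA\oplus X$ one at a time. We obtain a good generator-cogenerator $M$ with $X\in\operatorname{add}M$. Replacing $M$ by $M\oplus X$ does not change $\operatorname{add}M$, so we may assume that $X$ is a summand of $M$.

Every right $M$-approximation is surjective and has its kernel in $\operatorname{add}M$. By (F2) with $r=1$, we have $\operatorname{gl.dim}\operatorname{End}_A(M)\le3$. ∎

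## 5. Proof of Theorem B

The functor in the definition of wildness need not be full. The following observation makes any control of its morphisms unnecessary.

**Lemma 5.1.** *Let $\Lambda$ be a finite-dimensional algebra. Let $F\colon\operatorname{mod}\Lambda\to\operatorname{mod}A$ be an exact $k$-linear functor such that $FV\cong FV'$ implies $V\cong V'$. Put $T=F(\Lambda)$, an $A$-$\Lambda$-bimodule, and $G=\operatorname{Hom}_A(T,-)$. Then every $\Lambda$-module $V$ is isomorphic to a direct summand of $GFV$.*

*Proof.* Right exactness gives $F\cong T\otimes_\Lambda-$, so $G$ is right adjoint to $F$. Let $\upsilon\colon V\to GFV$ be the unit. By the triangle identity, $F\upsilon$ is a split monomorphism. Its cokernel is $F(\operatorname{Coker}\upsilon)$, so

$$F(GFV)\cong F(V\oplus\operatorname{Coker}\upsilon).$$

The hypothesis on $F$ gives $GFV\cong V\oplus\operatorname{Coker}\upsilon$. ∎

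### The algebraically closed case

Let $A$ be wild. We may assume $n\ge2$. Let $\Lambda$ be the exterior algebra on generators $a_1,\dots,a_n$.

We recall the standard full exact embedding of $\operatorname{mod}\Lambda$ into the category of finite-dimensional $k\langle x,y\rangle$-modules. Choose distinct scalars $\lambda_0,\dots,\lambda_n$ and send $V$ to $V^{n+1}$. Let $x$ act by $\operatorname{diag}(\lambda_0,\dots,\lambda_n)$. Let $y$ act by the block matrix with the identity in position $(i-1,i)$ and $a_i$ in position $(i,i-1)$, for $1\le i\le n$, and with zeros elsewhere. A linear map commuting with $x$ is block diagonal. It commutes with $y$ exactly when its diagonal blocks are equal and $\Lambda$-linear.

Composing this embedding with the functor in the definition of wildness gives a functor $F$ as in Lemma 5.1. With $T$ and $G$ as there, put

$$X=A\oplus DA\oplus T.$$

Suppose that some $M=X\oplus Y$ has $\operatorname{gl.dim}\operatorname{End}_A(M)\le n$. By (F2), for every $\Lambda$-module $V$ there is an exact sequence

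$$0\to M_{n-2}\to\dots\to M_0\to FV\to0,\qquad M_i\in\operatorname{add}M,$$

which stays exact under $\operatorname{Hom}_A(M,-)$. Since $T\in\operatorname{add}M$, applying $G$ gives an exact sequence of $\Lambda$-modules

$$0\to GM_{n-2}\to\dots\to GM_0\to GFV\to0.$$

Each $GM_i$ lies in $\operatorname{add}GM$, and $V$ is a summand of $GFV$ by Lemma 5.1. The consequence of (F4), with $U=GM$, gives $n-2\ge n-1$. This contradiction proves that $r_A(X)>n$.

### Perfect fields

Let $k$ be perfect and let $\bar A$ be wild. By the previous case, there is an $\bar A$-module $\bar X$ with $r_{\bar A}(\bar X)>n$.

Write $\bar X=X_1\otimes_{k'}\bar k$, where $k'/k$ is a finite extension and $X_1$ is an $A\otimes_kk'$-module. Let $X$ be $X_1$ regarded as an $A$-module. Since $k'/k$ is separable, $\bar X$ is a direct summand of

$$X\otimes_k\bar k\cong X_1\otimes_{k'}(k'\otimes_k\bar k).$$

For any $A$-module $Y$, put $\Gamma=\operatorname{End}_A(X\oplus Y)$. Then

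$$\Gamma\otimes_k\bar k\cong\operatorname{End}_{\bar A}\big((X\oplus Y)\otimes_k\bar k\big)$$

has global dimension greater than $n$.

Since $k$ is perfect, $\operatorname{rad}(\Gamma\otimes_k\bar k)=(\operatorname{rad}\Gamma)\otimes_k\bar k$. Extending scalars in a minimal projective resolution of $\Gamma/\operatorname{rad}\Gamma$ therefore shows that $\Gamma$ and $\Gamma\otimes_k\bar k$ have the same global dimension. So $\operatorname{gl.dim}\Gamma>n$. ∎

**Remark.** Perfectness cannot be dropped from Theorem B. Let $k=\mathbb F_p(a,b,c)$ be a rational function field and let $A=k(a^{1/p},b^{1/p},c^{1/p})$. Then $A$ is a field, so $|r_A|=0$. However, $\bar A\cong\bar k[x,y,z]/(x^p,y^p,z^p)$ is wild.
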